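\documentstyle[prl,aps,twocolumn]{revtex}
\begin{document}
\draft
\title{Exact Tilt Response of Elastic Layers with Correlated Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The response of elastic layers with columnar disorder to a transverse
field $h$ is found exactly at zero temperature, in every dimension and at
every pinning strength, for a piecewise parabolic potential with random
phases. The points at which the layers pass from well to well are
described by Gaussian increments on a random spanning tree. This gives a
closed formula for the whole tilt curve $\theta(h)$ and for the threshold
$h_c>0$ of the transverse Meissner effect. Above five dimensions the onset
is linear. For a nearest-neighbor form of the model it is proved that
$\theta\sim(h-h_c)^{5/11}$ in three dimensions, up to logarithms, and that
the onset is logarithmic in two. The tilted state in three dimensions has
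anisotropy exponent $5/8$. Excursions from the localized state obey a
different law, $\chi=2$, which is shown to hold without corrections in
every dimension.
\end{abstract}

An elastic medium pinned by columnar defects does not tilt until a
transverse field exceeds a threshold $h_c$. This transverse Meissner effect
was proposed for the Bose glass of flux lines \cite{NV}. Balents
\cite{Balents} derived it for a stack of elastic layers, using a one-loop
functional renormalization group (RG) in $d=5-\epsilon$ dimensions, and
left open the exponent $\chi$ that relates lengths along and across the
columns. The problem has since been treated variationally \cite{GL} and by
further RG studies \cite{CLG}, most completely by Fedorenko \cite{Fed}, who
computed to two loops the exponent in $\theta\sim(h-h_c)^\phi$. Kink
arguments \cite{HNV} and a strong-randomness RG \cite{RHN} give other
values of $\phi$ for vortex arrays. Exact results exist for lines in a
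plane \cite{KLO}, but I know of none for a collectively pinned medium in
three dimensions.

In this paper the zero temperature problem is solved without any
expansion. The potential is the piecewise parabolic one familiar from
charge density waves \cite{NF,KM}, and the exponents turn out to be those
of the loop-erased random walk. A connection with that walk is already
known for the {\sl depinning} of charge density waves, through sandpiles
\cite{NM} and through field theory \cite{FLW}. Tilting is known to resemble
depinning within the RG \cite{Fed}. Here the connection is an identity for
the equilibrium ground state.

Let ${\bf x}$ run over a periodic cubic lattice of $N$ sites in $D=d-1$
dimensions, and let $z$ be the continuous coordinate along the columns.
With the layer spacing set to $2\pi$, the Hamiltonian of
Ref.~\cite{Balents} without point disorder is
\begin{equation}
H=\sum_{\bf x}\int\! dz\Big\{{K\over2}(\nabla u)^2
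+{\tilde K\over2}(\partial_z u)^2+V(u-\beta_{\bf x})\Big\},
\label{H}
\end{equation}
and the field adds $-h\,\partial_z u$ to the integrand. The phases
$\beta_{\bf x}$ are independent and uniform on $[0,2\pi)$, and
\begin{equation}
V(u)={\kappa\over2}\min_{n\in{\bf Z}}(u-2\pi n)^2 .
\end{equation}
The force correlator is ${\kappa^2\over2}[(u-\pi)^2-\pi^2/3]$ for
$0<u<2\pi$, which is the shape of the RG fixed point of
Ref.~\cite{Balents}. Let $f(\theta)$ be the ground state energy per unit
volume at mean tilt $\theta=\partial_z u$. The field needed to sustain this
tilt is $h(\theta)=f'(\theta)$.

Introduce the well index $n({\bf x},z)$ and the well position
$s=\beta_{\bf x}+2\pi n$. At fixed $n$ the energy is quadratic in $u$, with
minimum at $u=\kappa Gs$, where
$G=(\kappa-K\nabla^2-\tilde K\partial_z^2)^{-1}$. Since $\kappa G$ has unit
total weight, the remaining energy per unit length is
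\begin{equation}
E[n]={1\over4}\sum_{{\bf x},{\bf y}}\int\! dt\,J({\bf y},t)\,
\overline{[s({\bf x},z)-s({\bf x}+{\bf y},z+t)]^2}.
\label{En}
\end{equation}
Here ${\bf y}$ runs over ${\bf Z}^D$, the bar is an average over $z$, and
$J=\kappa^2G$. In proper time form,
\begin{eqnarray}
J({\bf y},t)&=&\int_0^\infty\! d\tau\,\mu({\bf y},\tau)\,
{e^{-t^2/4\tilde K\tau}\over\sqrt{4\pi\tilde K\tau}},\nonumber\\
\mu({\bf y},\tau)&=&\kappa^2e^{-\kappa\tau}p_\tau({\bf y}),
\label{mu}
\end{eqnarray}
where $p_\tau$ is the kernel of $e^{\tau K\nabla^2}$. Note that $\tau\mu$
is a normalized probability distribution for the pair $({\bf y},\tau)$. I
call this the site model.

A second discretization is useful because its couplings are strictly
nearest-neighbor. In this bond model the sites carry infinitely strong
pins, so that the displacement there is $s$. An unpinned displacement $u$
sits at the middle of each bond $({\bf x},{\bf x}')$, with energy density
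\begin{equation}
{1\over D}\Big\{{\tilde K\over2}(\partial_z u)^2+{\kappa\over4}
\big[(u-s_{\bf x})^2+(u-s_{{\bf x}'})^2\big]\Big\}.
\end{equation}
Eliminating $u$ again gives Eqs.~(\ref{En}) and (\ref{mu}). Now $p_\tau$ is
independent of $\tau$: it equals $1/2$ at the origin and $1/4D$ at each
neighbor. The solution below applies to both models.

The first step is to find the form of the ground state. Allow any integer
field with $n({\bf x},z+L')=n({\bf x},z)+k$, where $2\pi k/L'=\theta$.
Extend the energy to real fields $v$ by Lov\'asz's construction
\cite{Lovasz},
\begin{equation}
{\cal E}[v]=\int_0^1\! da\,E\big[\lfloor v+a\rfloor\big].
\end{equation}
For real numbers $v$ and $v'$, the difference
$\lfloor v+a\rfloor-\lfloor v'+a\rfloor$ takes the two integer values
nearest to $v-v'$, with mean $v-v'$. Each square in Eq.~(\ref{En}) is
therefore replaced by its linear interpolation between integers. Since
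$J\ge0$, ${\cal E}$ is convex. It equals $E$ on integer fields and is
invariant under translations in $z$.

Now average $n$ over its translates by distances in $[0,L']$. The result
has the form $v=(\theta z+\psi_{\bf x})/2\pi$, and convexity gives
${\cal E}[v]\le E[n]$. For $\theta\ne0$ the fields $\lfloor v+a\rfloor$ are
translates of one another, so ${\cal E}[v]=E[\lfloor v\rfloor]$. The global
minimum is thus attained by
\begin{equation}
n({\bf x},z)=\big\lfloor(\theta z+\psi_{\bf x})/2\pi\big\rfloor .
\label{stair}
\end{equation}
Every column advances by one well in each period $L=2\pi/\theta$, at
$z=-\psi_{\bf x}/\theta$ modulo $L$. For $\theta=0$, ${\cal E}[v]$ is an
average of energies of $z$-independent integer fields, so its minimum is
again the ground state energy.

The energy of Eq.~(\ref{stair}) is explicit. If two arguments of the floor
differ by $\psi/2\pi$, the variance of $2\pi$ times the difference of the
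floors is the periodic function
\begin{equation}
\psi(2\pi-\psi)={2\pi^2\over3}-4\sum_{k\ge1}{\cos k\psi\over k^2},
\qquad 0\le\psi\le2\pi .
\end{equation}
Put $\gamma=\tilde K\theta^2$ and
$\psi_b=\psi_{\bf x}-\psi_{{\bf x}+{\bf y}}$ for the bond
$b=({\bf x},{\bf y})$, and define $\beta_b$ likewise. The Gaussian integral
over $t$ gives
\begin{eqnarray}
{\cal E}(\psi)&=&\sum_{{\bf x},{\bf y}}\int\! d\tau\,\mu({\bf y},\tau)
\Big[{(\beta_b+\psi_b)^2\over4}+{\gamma\tau\over2}+{\pi^2\over6}
\nonumber\\
&&\qquad-\sum_{k\ge1}{e^{-\gamma\tau k^2}\over k^2}\cos k\psi_b\Big].
\label{Epsi}
\end{eqnarray}
The second derivative of the bracket in $\psi_b$ is
$\Theta_{\gamma\tau}(\psi_b)/2$, and its first derivative in $\gamma$ is
$\tau\Theta_{\gamma\tau}(\psi_b)/2$, where
\begin{equation}
\Theta_a(\psi)=\sum_{k\in{\bf Z}}e^{-ak^2+ik\psi}>0 .
\end{equation}
The function $\Theta_a/2\pi$ is the density of a Gaussian of variance $2a$
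wrapped on the circle.

The second step is the average over disorder. Only differences enter
Eq.~(\ref{Epsi}), so set $\beta=\psi=0$ at one site. The other $N-1$ phases
remain independent and uniform modulo $2\pi$. Each undirected bond appears
twice in the sum. The Hessian of ${\cal E}$ in $\psi$ is therefore the
Laplacian ${\cal L}_\psi$ of a network with conductances
\begin{equation}
c_b(\psi)=\int\! d\tau\,\mu({\bf y},\tau)\,\Theta_{\gamma\tau}(\psi_b).
\label{cond}
\end{equation}
The mixed derivative in $\psi$ and $\beta$ is the Laplacian ${\cal L}_0$
with conductances $c_b^0=\int d\tau\,\mu({\bf y},\tau)$. Both are positive
definite once a site is fixed, and ${\cal E}$ grows quadratically in
$\psi$. Hence each $\beta$ has exactly one minimizer $\psi$.

The stationarity condition can be solved for the disorder:
\begin{equation}
\beta=-\psi+{\cal L}_0^{-1}P(\psi),
\end{equation}
where $P$ is $2\pi$-periodic in every $\psi_{\bf x}$. This map is a
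continuously differentiable bijection of ${\bf R}^{N-1}$, with derivative
$-{\cal L}_0^{-1}{\cal L}_\psi$. Shifting $\psi_{\bf x}$ by $2\pi$ shifts
$\beta_{\bf x}$ by $-2\pi$, so it is also a bijection of the torus. Uniform
$\beta$ thus gives $\psi$ modulo $2\pi$ the density
$(2\pi)^{1-N}\det{\cal L}_\psi/\det{\cal L}_0$. By Kirchhoff's matrix-tree
theorem this equals
\begin{equation}
{1\over\det{\cal L}_0}\sum_{\cal T}\prod_{b\in{\cal T}}
\int\! d\tau_b\,\mu({\bf y}_b,\tau_b)\,
{\Theta_{\gamma\tau_b}(\psi_b)\over2\pi},
\label{tree}
\end{equation}
where the sum is over spanning trees. (This is a smooth analogue of the
tiling of the Jacobian torus of a graph by spanning trees \cite{ABKS}.)

On a tree the differences $\psi_b$ are independent coordinates, so
Eq.~(\ref{tree}) is a recipe for sampling the ground state. Draw a tree
with probability proportional to $\prod c_b^0$. Give each of its bonds an
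independent time $\tau_b$ with density $\mu/c_b^0$. Then let the $\psi_b$
be independent Gaussians of variance $2\gamma\tau_b$. The law of the tree
and of its times {\sl does not depend on the tilt}. If $S_{\bf y}$ is the
sum of the times along the tree path from ${\bf 0}$ to ${\bf y}$, then
\begin{equation}
\big\langle e^{ik(\psi_{\bf 0}-\psi_{\bf y})}\big\rangle
=\big\langle e^{-\gamma k^2S_{\bf y}}\big\rangle ,
\label{corr}
\end{equation}
with angular brackets denoting the disorder average on the left and the
tree average on the right.

The field follows from Eq.~(\ref{corr}). At the minimum only the explicit
dependence of ${\cal E}$ on $\gamma$ contributes, so
\begin{equation}
\Big\langle{\partial f\over\partial\gamma}\Big\rangle
={1\over2}\sum_{\bf y}\int\! d\tau\,\tau\mu({\bf y},\tau)\,
\big\langle\Theta_{\gamma\tau}(\psi_{\bf 0}-\psi_{\bf y})\big\rangle .
\end{equation}
Draw $({\bf y},\tau_0)$ from the distribution $\tau\mu$, independently of
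the tree, and put $S=\tau_0+S_{\bf y}$. This is the total time around the
loop that one extra bond closes in the tree. Using
$d\gamma/d\theta=2\tilde K\theta$ gives the main result,
\begin{equation}
h(\theta)=\tilde K\theta\sum_{k\in{\bf Z}}
\big\langle e^{-\tilde K\theta^2k^2S}\big\rangle .
\label{main}
\end{equation}

Equation (\ref{main}) is exact for every finite lattice, and it survives
the limit $N\to\infty$. To see this, write
$\langle e^{-aS_{\bf y}}\rangle$ as a sum over tree paths. Each bond
contributes a factor at most $\rho=(\kappa+2DK)/(\kappa+2DK+a)<1$, because
$e^{2DK\tau}p_\tau({\bf y})$ is nondecreasing in $\tau$. (Set $K=0$ for the
bond model.) Paths of more than $j$ steps therefore contribute at most
$\rho^j$.

The probability that a given path belongs to the tree is a determinant of
transfer currents \cite{BP}. Its entries are Fourier sums of bounded
functions, and they converge to those of the uniform spanning forest of
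${\bf Z}^D$ with conductances $c_b^0$ \cite{BLPS}. By Hadamard's
inequality the determinant is at most $\prod_b Cc_b^0|{\bf y}_b|$, since
the effective resistance across a bond is at most $C|{\bf y}_b|$. This
bound is summable over paths of $j$ steps, so the sum over paths
converges. The sum over $k$ is controlled by $S\ge\tau_0$.

Thus Eq.~(\ref{main}) holds in the infinite system, with $S=\infty$ when
${\bf 0}$ and ${\bf y}$ lie in different trees of the forest. The $k=0$
term is always $1$. Since Eq.~(\ref{Epsi}) is continuous at $\gamma=0$,
integrating $h$ gives $f(\theta)-f(0)$. The result also holds for a typical
sample. Indeed $Nf$ is periodic in each $\beta_{\bf x}$, with second
derivative at most $\kappa$, so one phase can change it by at most
$\kappa\pi^2/2$. The variance of $f$ is therefore $O(1/N)$.

Poisson summation now exposes the threshold. For $\theta>0$,
\begin{eqnarray}
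h(\theta)&=&h_c+\tilde K\theta\,{\rm Prob}(S=\infty)\nonumber\\
&&+\,2\sqrt{\pi\tilde K}\sum_{j\ge1}
\big\langle S^{-1/2}e^{-\pi^2j^2/\gamma S}\big\rangle ,
\label{poisson}\\
h_c&=&\sqrt{\pi\tilde K}\,\big\langle S^{-1/2}\big\rangle .
\label{hc}
\end{eqnarray}
The choice ${\bf y}={\bf 0}$ has positive probability and gives $S=\tau_0$,
while $S\ge\tau_0$ always. Hence
\begin{equation}
0<h_c\le{\pi\over2}\sqrt{\tilde K\kappa}
\end{equation}
in every dimension and for every $\kappa>0$. The upper bound is the
threshold of an isolated column. The right side of Eq.~(\ref{poisson})
increases strictly from $h_c$ to infinity, and $f$ is even. The tilt
therefore vanishes identically for $|h|\le h_c$ and rises continuously
beyond. The term $h_c|\theta|$ in $f$ is the nonanalytic elasticity
generated in the RG of Ref.~\cite{Balents}, now with its exact coefficient.

The onset is set by the tail of $S$. Write
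$h-h_c=\tilde K\theta\langle w(\gamma S)\rangle$, where
\begin{equation}
w(a)=\Theta_a(0)-\sqrt{\pi/a}=2\sqrt{\pi/a}\sum_{j\ge1}e^{-\pi^2j^2/a}.
\end{equation}
The function $w$ is positive and continuous, with $w(\infty)=1$, and it
satisfies $w(a)\le Ce^{-1/a}$. With $Q(r)={\rm Prob}(S>r)$, it follows that
\begin{equation}
c\,Q(1/\gamma)\le{h-h_c\over\tilde K\theta}
\le C\int_0^\infty\! dt\,e^{-t}\,Q(1/\gamma t).
\label{sandwich}
\end{equation}
A tail $Q(r)\sim r^{-\alpha}$ thus gives $h-h_c\sim\theta^{1+2\alpha}$.
Dominated convergence also gives
\begin{equation}
\lim_{\theta\to0^+}{h-h_c\over\theta}=\tilde K\,{\rm Prob}(S=\infty).
\label{slope}
\end{equation}

The forest is a single tree if and only if two independent random walks on
the network intersect almost surely. For a translation invariant network
this happens exactly when the squared Green function is not summable
\cite{BLPS}. Here the criterion is the divergence of $\int d^Dq/q^4$ at
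small $q$, that is, $D\le4$. In both models, therefore, the onset is linear
for $d>5$, with the slope of Eq.~(\ref{slope}). For $d\le5$ the tilt rises
with infinite slope.

To go further, consider the bond model, whose tree is the ordinary uniform
spanning tree. With probability $1/2$, ${\bf y}$ is a neighbor of the
origin. Then $S$ is a sum of $\ell+2$ independent exponential times of mean
$1/\kappa$, where $\ell$ is the number of steps in the tree path between
the two neighbors. Otherwise $S$ is a sum of two such times. For $d=2$ the
tree is the whole line and $\ell=1$, so
\begin{equation}
h={\tilde K\theta\over2}\sum_k(X_k^2+X_k^3),\qquad
X_k={\kappa\over\kappa+\tilde K\theta^2k^2}.
\end{equation}
The threshold is $h_c=(7\pi/16)(\tilde K\kappa)^{1/2}$. Equation
(\ref{poisson}) shows that $h-h_c$ is of order
$L^2e^{-L(\kappa/\tilde K)^{1/2}}$ for large $L$, and hence
\begin{equation}
\theta\simeq{2\pi(\kappa/\tilde K)^{1/2}\over\ln[1/(h-h_c)]},\qquad d=2 .
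\end{equation}

For $d=3$ the tree is planar. Its branches are loop-erased random walks of
fractal dimension $d_f=5/4$ \cite{Kenyon}, and the loops closed by one bond
were first studied in Ref.~\cite{MDM}. Let $\ell_{\bf y}$ be the tree
distance from ${\bf 0}$ to ${\bf y}$, and measure $|{\bf y}|$ in the
maximum norm. Theorem 1.6 of Barlow, Croydon and Kumagai \cite{BCK} gives,
for all ${\bf y}\ne{\bf 0}$ and $\Lambda\ge2$,
\begin{eqnarray}
{\rm Prob}(\ell_{\bf y}<\Lambda^{-1}|{\bf y}|^{5/4})&\le&Ce^{-c\Lambda^4},
\label{short}\\
{\rm Prob}(\ell_{\bf y}\ge\Lambda|{\bf y}|^{5/4})&\le&
C(\ln\Lambda)^{q}\Lambda^{-3/5},
\label{long}
\end{eqnarray}
with constants $c$, $C$ and $q$. Equation (\ref{long}) with $|{\bf y}|=1$
bounds the tail of $\ell$ from above.

A matching lower bound follows from duality. Take $R$ large and even. By
Eq.~(\ref{short}) and a union bound, all pairs of sites at least $R/2$
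apart in a box of radius $2R$ have tree distance at least $R^{5/4}/\ln R$.
The probability that this fails decays faster than any power of $R$.

The duals of the bonds absent from the tree form another uniform spanning
tree, in which each site has a unique path to infinity \cite{BLPS}. Follow
that path from a fixed dual site, between its first arrivals at distances
$R$ and $2R$. With high probability this stretch has at least
$R^{5/4}/\ln R$ bonds. Deleting any one of them cuts off a finite piece of
the dual tree of diameter at least $R$. The loop closed by the
corresponding direct bond surrounds that piece.

The box contains $O(R^2)$ bonds, all equivalent by symmetry. A given bond
therefore closes a loop of diameter at least $R$ with probability at least
$cR^{-3/4}/\ln R$. Such a loop visits a site at distance $R/2$ from the
bond's endpoint, so it has $\ell\ge R^{5/4}/\ln R$, apart from the
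negligible event above. Thus
\begin{equation}
{c\,j^{-3/5}\over(\ln j)^{8/5}}\le{\rm Prob}(\ell\ge j)
\le C(\ln j)^q j^{-3/5}
\end{equation}
for large $j$. The same bounds hold for $Q$, since a sum of exponential
times is exponentially concentrated about its mean. Equation
(\ref{sandwich}) then gives
\begin{equation}
h-h_c=\theta^{11/5}\,[\ln(1/\theta)]^{O(1)},\qquad \phi={5\over11}
\quad(d=3).
\label{phi3}
\end{equation}

For $d=5$ the tail of $\ell$ is of order $(\ln j)^{-1/3}$ \cite{Lawler}, so
$h-h_c$ is of order $\theta[\ln(1/\theta)]^{-1/3}$. For $d=4$ I give only
the usual scaling argument. The loop reaches distance $R$ when a random
walk avoids a loop-erased walk up to that distance, which has probability
of order $R^{d_f-2}$ \cite{LS}. Its length is then of order $R^{d_f}$. This
gives $\alpha=(2-d_f)/d_f$ and
\begin{equation}
\phi={d_f\over4-d_f},
\label{phi}
\end{equation}
which includes Eq.~(\ref{phi3}). The numerical value $d_f=1.62400(5)$
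\cite{Wilson} yields $\phi\approx0.6835$ for $d=4$. In $d=2$, where
$d_f=1$, Eq.~(\ref{phi}) would give $1/3$. It fails there because the tree
has no large loops.

The site model differs only in having longer bonds with exponentially
small conductances. Its onset laws for $d\le5$ are the same provided that
such bonds do not change the large scale behavior of the tree. This is the
standard universality assumption, and for bounded steps in the plane
$d_f=5/4$ is a theorem \cite{Masson}. I have not proved it for the
unbounded steps needed here. Equations (\ref{main})--(\ref{slope}) do not
depend on it.

The solution also fixes the anisotropy of the tilted state. In the $d=3$
bond model, Eqs.~(\ref{short}) and (\ref{long}) show that $S_{\bf y}$ is of
order $|{\bf y}|^{5/4}$. The correlation in Eq.~(\ref{corr}), at $k=1$,
therefore tends to one for $|{\bf y}|\ll\xi$ and to zero for
$|{\bf y}|\gg\xi$, where $\xi\sim\theta^{-8/5}$. Columns within a distance
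$\xi$ advance together, and
\begin{equation}
L\sim\xi^{5/8},\qquad\xi\sim(h-h_c)^{-8/11},
\end{equation}
the latter up to logarithms. The corresponding anisotropy exponent below
five dimensions is $d_f/2$. With $d_f=2-\epsilon/3+O(\epsilon^2)$
\cite{FLW} this is $1-\epsilon/6$, precisely the value at which the
one-loop flow of $\tilde K$ in Ref.~\cite{Balents} is stationary.

Excursions from the localized state scale differently. Reference
\cite{Balents} suggested $\chi=2$ for them, but expected that
renormalization would probably correct this value. To test it, add
${1\over2}m^2u^2-F(z)u$ to the integrand of Eq.~(\ref{H}). The mass
$m^2=K/R^2$, with $R\ge1$, selects the transverse scale $R$. The force $F$
alternates between $\pm\pi m^2$ on intervals of length $\lambda$, so the
preferred displacement alternates by one layer spacing. Let $\Gamma$ be the
mean decrease in energy density caused by $F$. Below, $c$ and $C$ depend
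only on $K$, $\tilde K$, $\kappa$ and $D$.

Eliminate $u$ as before. Let $A$ be the eigenvalue of
$\kappa+m^2-K\nabla^2$ for a given transverse wavevector, so that
$A\le A_1=\kappa+(4D+1)K$. Put $z_1=(\tilde K/A_1)^{1/2}$ and take
$\lambda\ge z_1$. At $F=0$ the energy is the average of the static energies
of the slices $s(\cdot,z)$, plus an excess whose Fourier kernel is
\begin{equation}
{\kappa^2\tilde K\omega^2\over2A(A+\tilde K\omega^2)}
\ge{\kappa^2\over2A_1}\int\!{dt\over2z_1}\,e^{-|t|/z_1}(1-\cos\omega t).
\end{equation}
Let $\delta(t)$ be the volume average of
$|s({\bf x},z+t)-s({\bf x},z)|$. These differences are multiples of $2\pi$,
so their mean square is at least $2\pi\delta(t)$. The excess is therefore
at least $cI$, where $I$ is the mean of $\delta$ over $[0,z_1]$.

The function $\delta$ is even and subadditive. Averaging
$\delta(t)\le\delta(t')+\delta(t-t')$ over $t'\in[0,z_1]$ gives
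$\delta(t)\le3I$ on $[0,z_1]$, and hence
$\delta(\lambda)\le6\lambda I/z_1$. The force couples to $s$ through
$\kappa GF$, where $G$ now includes the mass. This function is bounded by
$\pi m^2$ and changes sign under $z\to z+\lambda$. The coupling can thus
lower the energy by at most $\pi m^2\delta(\lambda)/2\le Cm^2\lambda I$.

For $\lambda<cR^2$ this gain is smaller than the excess whenever $I>0$. The
ground state then has $n$ independent of $z$ in every sample: {\sl no
column leaves its well}. Only the harmonic response remains, and
\begin{equation}
\Gamma\le\pi^2m^4/2\kappa\qquad(\lambda<cR^2).
\label{locked}
\end{equation}

For the opposite limit, note that a static force $\pm\pi m^2$ can be
absorbed by shifting all phases. It lowers the mean energy density by
exactly $\pi^2m^2/2$ and produces a mean displacement $\pm\pi$. The two
static ground states differ by a rigid shift of $2\pi$. Interpolating
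linearly between them over a length $z_1$ at each reversal costs at most
$C$ per site on average. Dropping the tilt stiffness gives a bound in the
other direction, so
\begin{equation}
\pi^2m^2/2-C/\lambda\le\Gamma\le\pi^2m^2/2 .
\label{follow}
\end{equation}
The layers thus respond fully for $\lambda\gg R^2$, and stay in their wells
for $\lambda<cR^2$. An excursion of width $R$ needs a length of order
$R^2$. In this sense $\chi=2$ exactly, in every dimension and without
logarithmic corrections.

In conclusion, the tilt response of layers with piecewise parabolic
columnar pinning is given at zero temperature by Eq.~(\ref{main}), in terms
of a single loop of a random spanning tree. The threshold is positive in
every dimension, and the upper critical dimension $d=5$ is the last in
which the spanning forest is connected. In three dimensions the bond model
has the exact onset exponent $5/11$. Two anisotropy exponents must be
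distinguished: $d_f/2$ for the tilted state, and $2$ for excursions from
the localized one. The method relies on the parabolic shape of the wells
and on minimizing the energy. It does not establish that smooth potentials
share these exponents, nor that the threshold survives thermal fluctuations
or point disorder. Those questions still rest on RG arguments.

\end{document}
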